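\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\rhp}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[A short proof for the thin film Muskat problem]{A short proof of global existence for the thin film Muskat problem with gravity and capillarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lauren\c cot and Matioc proved that the minimizing movement scheme for the fourth order thin film Muskat system in the plane converges, along a subsequence, to a nonnegative weak solution which satisfies an energy and an entropy inequality. A short proof of their complete theorem is given. The Euler--Lagrange equations are obtained by translating a part of the mass, which requires neither Jacobians nor transport maps, and compactness in time comes from an elementary Fourier inequality.
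\end{abstract}

\maketitle

\section{Introduction and main result}\label{S:1}

Consider two thin layers of immiscible fluids, one resting on the other, in a porous medium with a flat impermeable base. In the lubrication model of Escher, Matioc, and Matioc \cite{EMM12}, the thicknesses $f$ and $g$ of the lower and upper layer obey
\begin{equation}\label{P}
\p_t f=\dv(f\nabla p_f),\qquad \p_t g=\dv(g\nabla p_g)\qquad\text{in }(0,\infty)\times\R^2,
\end{equation}
with $(f,g)(0)=(f_0,g_0)$ and with the pressures
\begin{equation}\label{press}
p_f:=-\Delta(Af+Bg)+af+bg,\qquad p_g:=-\Delta(f+g)+c(f+g).
\end{equation}
The constants $A,B$ describe capillarity and $a,b,c$ describe gravity. They are subject to
\begin{equation}\label{const}
A>B>0,\qquad a,b,c\ge0,\qquad b=cB.
\end{equation}

In one space dimension, positive strong solutions were studied in \cite{EM13}, and global weak solutions were found in \cite{ELM11,LM13} without capillarity and in \cite{Ma12} without gravity. The full system in the plane was solved by Lauren\c cot and Matioc \cite{LM14}. They applied the scheme of Jordan, Kinderlehrer, and Otto \cite{JKO98} to the energy
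\[
\E(f,g):=\frac12\left[(A-B)\|\nabla f\|_2^2+B\|\nabla(f+g)\|_2^2+(a-b)\|f\|_2^2+b\|f+g\|_2^2\right]
\]
and to the $2$-Wasserstein distance
\[
W_2(\mu,\nu):=\inf_\gamma\left(\int_{\R^2\times\R^2}|x-y|^2\,d\gamma(x,y)\right)^{1/2}.
\]
Here $\mu$ and $\nu$ are probability measures with finite second moment, and $\gamma$ runs over the plans from $\mu$ to $\nu$, that is, the measures with first marginal $\mu$ and second marginal $\nu$.

The closest later work is that of Carrillo, Esposito, Falc\'o, and Fern\'andez-Jim\'enez \cite{CEFF24}. It constructs weak solutions to two-species systems of this type in every dimension, by the same scheme and with the compactness theorem of Rossi and Savar\'e \cite{RS03}. Heinze, Hopf, and Liero \cite{HHL26} obtain sharp energy inequalities for systems whose gradient energy, unlike that of $\E$, is diagonal. Dus and J\"ungel \cite{DJ26} review the compactness methods in use. The purpose of this note is to prove the theorem of \cite{LM14} with fewer and simpler tools.

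\medskip

To state it, set
\[
\cK:=\left\{h\in H^1(\R^2):\ h\ge0,\ \int h\,dx=1,\ \int|x|^2h\,dx<\infty\right\},\qquad\cK_2:=\cK\times\cK .
\]
For $u=(f,g)$ and $\tilde u=(\tilde f,\tilde g)$ in $\cK_2$ and $\tau>0$, let
\[
\cF_\tau(u;\tilde u):=\frac1{2\tau}\left[W_2^2(f,\tilde f)+B\,W_2^2(g,\tilde g)\right]+\E(u).
\]
The entropy is $\cH(u):=H(f)+BH(g)$ with $H(h):=\int h\ln h\,dx$. It is finite on $\cK_2$ by Lemma~\ref{L:comp}, and its dissipation is
\[
D_H(u):=(A-B)\|\Delta f\|_2^2+B\|\Delta(f+g)\|_2^2+(a-b)\|\nabla f\|_2^2+b\|\nabla(f+g)\|_2^2 .
\]

\begin{thm}[Lauren\c cot and Matioc \cite{LM14}]\label{MT}
Let \eqref{const} hold and let $u_0=(f_0,g_0)\in\cK_2$. For each $\tau\in(0,1)$ there is a sequence $(u_\tau^n)_{n\ge0}$ such that $u_\tau^0=u_0$ and $u_\tau^{n+1}$ minimizes $\cF_\tau(\,\cdot\,;u_\tau^n)$ over $\cK_2$. The minimizers are unique when $a\ge b$.

For any choice of these sequences, put $u_\tau(t):=u_\tau^n$ for $t\in[n\tau,(n+1)\tau)$. Then there are $\tau_k\searrow0$ and $u=(f,g):[0,\infty)\to\cK_2$ such that
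\begin{equation}\label{T0}
u_{\tau_k}(t)\to u(t)\quad\text{in }L_2(\R^2;\R^2)\quad\text{for every }t\ge0,
\end{equation}
and the following statements hold for every $t>0$.
\begin{itemize}
\item[$(i)$] $u\in L_\infty(0,t;H^1(\R^2;\R^2))\cap L_2(0,t;H^2(\R^2;\R^2))$.
\item[$(ii)$] $u\in C([0,\infty);L_2(\R^2;\R^2))$ and $u(0)=u_0$.
\item[$(iii)$] For every $\zeta\in C_0^\infty(\R^2)$,
\begin{align*}
\int(f(t)-f_0)\zeta\,dx+\int_0^t\!\!\int\big[\Delta(Af+Bg)\dv(f\nabla\zeta)+f\nabla(af+bg)\cdot\nabla\zeta\big]\,dx\,ds&=0,\\
\int(g(t)-g_0)\zeta\,dx+\int_0^t\!\!\int\big[\Delta(f+g)\dv(g\nabla\zeta)+cg\nabla(f+g)\cdot\nabla\zeta\big]\,dx\,ds&=0.
\end{align*}
\item[$(iv)$] $\displaystyle\cH(u(t))+\int_0^tD_H(u(s))\,ds\le\cH(u_0)$.
\item[$(v)$] The distributions
\begin{align*}
j_f&:=-\nabla(f\Delta(Af+Bg))+\Delta(Af+Bg)\nabla f+f\nabla(af+bg),\\
j_g&:=-\nabla(g\Delta(f+g))+\Delta(f+g)\nabla g+cg\nabla(f+g)
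\end{align*}
lie in $L_2(0,\infty;L_{4/3}(\R^2;\R^2))$. They factor as $j_f=\sqrt f\,w_f$ and $j_g=\sqrt g\,w_g$, where $w_f,w_g\in L_2((0,\infty)\times\R^2;\R^2)$ satisfy
\[
\E(u(t))+\frac12\int_0^t\left(\|w_f(s)\|_2^2+B\|w_g(s)\|_2^2\right)ds\le\E(u_0).
\]
\end{itemize}
\end{thm}

In Section~\ref{S:2} the minimizers are shown to exist and to lie in $H^2$. As in \cite{LM14}, this regularity is obtained by the flow interchange of Matthes, McCann, and Savar\'e \cite{MMS09}, which Plancherel's identity reduces here to a monotone limit. The rest of the proof differs from \cite{LM14} in three ways.

The main change is in Section~\ref{S:3}. In \cite{LM14} the minimizer $f$ is pushed forward by the diffeomorphism $x\mapsto x+\e\xi(x)$, and the gradient of the resulting density has to be expanded in $\e$. We use instead the competitor
\begin{equation}\label{shift}
f_\e:=(1-\theta)f+(\theta f)(\,\cdot-\e e),\qquad 0\le\theta\le1,\quad |e|=1,
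\end{equation}
in which the portion $\theta f$ of the mass is translated and the rest stays in place. Then $(f_\e-f)/\e$ is an ordinary difference quotient, and the variations of the energy and of the transport cost are immediate. No Kantorovich potential is involved either, in contrast to the method of convex combinations in \cite[Chapter~7]{Sa15} and \cite{DJ26}. Displacing a portion of the mass is a familiar device for minimizers of interaction energies, see for instance \cite{BCLR13}. What we exploit is that the fields $\theta e$ span all test vector fields, so that \eqref{shift} yields the whole Euler--Lagrange equation.

Second, $w_f$ and $w_g$ are read off from optimal plans. Their $L_2$-bound is then the Cauchy--Schwarz inequality, and the analysis of the positivity sets of the minimizers in \cite{LM14} is not needed. In Section~\ref{S:4} we pass to the limit separately in the continuity equation and in the formula for the flux, much as in \cite[Chapter~8]{Sa15}. This gives $(iii)$ and the factorization in $(v)$ at the same time.

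Third, a frequency splitting, proved in Appendix~\ref{S:A}, converts the Wasserstein estimate of the scheme directly into equicontinuity in $L_2$. No negative Sobolev norm and no theorem of Aubin--Lions or Rossi--Savar\'e type is used. The splitting is Nash's \cite{Na58}, and its use to upgrade a weak distance between densities is known from kinetic theory \cite{CGT99}.

\begin{rem}
The proof also shows that $u$ is H\"older continuous in $L_2$ with exponent $1/6$, where \cite{LM14} obtains $1/10$. The dimension affects only constants and the powers of $\rho$ in Lemma~\ref{L:nash}. The same proof therefore applies in $\R^d$ for every $d\ge1$, with exponent $1/(d+4)$.
\end{rem}

We close with the conventions and the quoted results. Integrals in $x$ and $\omega$ are over $\R^2$, and $\hat h(\omega):=(2\pi)^{-1}\int e^{-i\omega\cdot x}h(x)\,dx$. A subset of $\cK$ is called \emph{bounded} if $\|h\|_{H^1}+\int|x|^2h\,dx$ is bounded on it, and similarly for $\cK_2$. Two facts from optimal transport are used, both of which are also used in \cite{LM14}.
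\begin{itemize}
\item[(W1)] $W_2$ is a distance, and optimal plans exist. The map $\mu\mapsto W_2^2(\mu,\nu)$ is convex under linear interpolation and lower semicontinuous under narrow convergence \cite[Chapter~7]{AGS08}, \cite[Chapter~7]{Sa15}.
\item[(W2)] The heat semigroup $G_s:=e^{s\Delta}$ satisfies
\[
W_2^2(G_sh,\tilde h)-W_2^2(h,\tilde h)\le2s\big[H(\tilde h)-H(G_sh)\big],\qquad h,\tilde h\in\cK,\quad s>0 .
\]
This is the evolution variational inequality for the heat flow \cite[Theorems~11.1.4 and~11.2.8]{AGS08}, in the integrated form of \cite[Proposition~3.1]{DS08}.
\end{itemize}
Since $\int|x|^2h\,dx=W_2^2(h,\delta_0)$, second moments are bounded on $W_2$-balls.

\section{The minimization problem}\label{S:2}

In this section and the next, $\tau>0$ and $u_0=(f_0,g_0)\in\cK_2$ are arbitrary, and $\cF:=\cF_\tau(\,\cdot\,;u_0)$. For $z\in\mathbb C^2$ let
\[
Q_1(z):=(A-B)|z_1|^2+B|z_1+z_2|^2,\qquad Q_0(z):=(a-b)|z_1|^2+b|z_1+z_2|^2 .
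\]
By \eqref{const}, $Q_1(z)\ge\kappa|z|^2$ for some $\kappa>0$, while $|Q_0(z)|\le C|z|^2$. Plancherel's identity gives
\begin{equation}\label{Pl}
\begin{aligned}
2\E(u)&=\int\left[|\omega|^2Q_1(\hat u)+Q_0(\hat u)\right]d\omega\ \ge\ \kappa\|u\|_{H^1}^2-C\|u\|_2^2,\\
D_H(u)&=\int|\omega|^2\left[|\omega|^2Q_1(\hat u)+Q_0(\hat u)\right]d\omega\ \ge\ \kappa\|\Delta u\|_2^2-C\|\nabla u\|_2^2
\end{aligned}
\end{equation}
for $u\in H^1$ and $u\in H^2$, respectively.

\begin{lemma}\label{L:E}
There is $C$, depending only on the constants in \eqref{const}, such that
\begin{equation}\label{coer}
\E(u)\ge\frac\kappa4\|u\|_{H^1}^2-C,\qquad u\in\cK_2 .
\end{equation}
If a bounded sequence $(u_n)$ in $\cK_2$ tends to $u$ in $L_2$, then $\E(u)\le\liminf\E(u_n)$.
\end{lemma}

\begin{proof}
By \eqref{N1}, $\|u\|_2^2\le2\rho^2+\rho^{-2}\|u\|_{H^1}^2$ on $\cK_2$. Inserting this in \eqref{Pl} with $\rho$ large gives \eqref{coer}. The gradient part of $\E$ is a nonnegative quadratic form, hence weakly lower semicontinuous in $H^1$, and the other part is continuous in $L_2$.
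\end{proof}

\begin{lemma}\label{L:min}
The functional $\cF$ has a minimizer in $\cK_2$, and only one if $a\ge b$. Every minimizer $u$ lies in $H^2(\R^2;\R^2)$ and satisfies
\begin{equation}\label{ent1}
\cH(u)+\tau D_H(u)\le\cH(u_0).
\end{equation}
\end{lemma}

\begin{proof}
A minimizing sequence is bounded in $\cK_2$ by \eqref{coer}. By Lemma~\ref{L:comp}, a subsequence converges in $L_1\cap L_2$ to an element of $\cK_2$, which is a minimizer by Lemma~\ref{L:E} and (W1). If $a\ge b$, then $\E$ is a positive definite quadratic form, so that $\cF$ is strictly convex on the convex set $\cK_2$.

Let $u$ be a minimizer. The family $(G_su)_{0<s\le1}$ is bounded in $\cK_2$ and tends to $u$ in $L_2$ as $s\to0$. From $\cF(u)\le\cF(G_su)$ and (W2) we get
\[
\frac{\cH(u_0)-\cH(G_su)}\tau\ge\frac{\E(u)-\E(G_su)}s=\int\frac{1-e^{-2s|\omega|^2}}{2s}\left[|\omega|^2Q_1(\hat u)+Q_0(\hat u)\right]d\omega .
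\]
As $s\searrow0$, the fraction in the integral increases to $|\omega|^2$. Apply monotone convergence to the term with $Q_1$, dominated convergence to the term with $Q_0$, and Lemma~\ref{L:comp}$(c)$ to the left-hand side. It follows that $|\omega|^4Q_1(\hat u)$ is integrable, so that $u\in H^2$, and that \eqref{ent1} holds.
\end{proof}

\section{The Euler--Lagrange equations}\label{S:3}

By Lemma~\ref{L:min}, the pressures \eqref{press} of a minimizer $(f,g)$ belong to $L_2(\R^2)$. Since $\E$ is quadratic and $b=cB$, an integration by parts gives
\begin{equation}\label{quad}
\E(f+\phi,g+\psi)=\E(f,g)+\int(p_f\,\phi+Bp_g\,\psi)\,dx+\E(\phi,\psi),\qquad\phi,\psi\in H^1(\R^2).
\end{equation}

\begin{lemma}\label{L:EL}
Let $(f,g)$ minimize $\cF$ in $\cK_2$. There is $w_f\in L_2(\R^2;\R^2)$ such that, for all $\zeta\in C_0^\infty(\R^2)$ and $\xi\in C_0^\infty(\R^2;\R^2)$,
\begin{gather}
\tau\|w_f\|_2\le W_2(f,f_0),\label{EL1}\\
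\left|\int(f-f_0)\zeta\,dx+\tau\int\sqrt f\,w_f\cdot\nabla\zeta\,dx\right|\le\frac12\|D^2\zeta\|_\infty W_2^2(f,f_0),\label{EL2}\\
\int\sqrt f\,w_f\cdot\xi\,dx=-\int p_f\dv(f\xi)\,dx.\label{EL3}
\end{gather}
The same holds, for some $w_g$, with $(g,g_0,p_g)$ in place of $(f,f_0,p_f)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be an optimal plan from $f$ to $f_0$. By the Cauchy--Schwarz inequality, the linear form $\xi\mapsto\int\xi(x)\cdot(y-x)\,d\gamma$ has norm at most $W_2(f,f_0)$ on $L_2(\R^2,f\,dx;\R^2)$. Let $v$ be its Riesz representative and put $w_f:=\sqrt f\,v/\tau$. Then \eqref{EL1} holds, and
\begin{equation}\label{defw}
\int\xi(x)\cdot(y-x)\,d\gamma(x,y)=\tau\int\sqrt f\,w_f\cdot\xi\,dx .
\end{equation}
As in \cite{JKO98}, \eqref{EL2} follows by integrating against $\gamma$ the inequality
\[
|\zeta(y)-\zeta(x)-\nabla\zeta(x)\cdot(y-x)|\le\tfrac12\|D^2\zeta\|_\infty|y-x|^2 .
\]

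Identity \eqref{EL3} is linear in $\xi$, and every scalar test function is a difference of two nonnegative ones. We may therefore assume that $\xi=\theta e$, where $e$ is a unit vector and $\theta\in C_0^\infty(\R^2)$ satisfies $0\le\theta\le1$. For $\e\in\R$, the function $f_\e$ in \eqref{shift} belongs to $\cK$. The formula
\[
\int\Phi\,d\gamma_\e:=\int\big[(1-\theta(x))\,\Phi(x,y)+\theta(x)\,\Phi(x+\e e,y)\big]\,d\gamma(x,y)
\]
defines a plan $\gamma_\e$ from $f_\e$ to $f_0$. Taking $\Phi=|x-y|^2$ and using \eqref{defw}, we find
\[
W_2^2(f_\e,f_0)\le W_2^2(f,f_0)-2\e\tau\int\sqrt f\,w_f\cdot\xi\,dx+\e^2 .
\]
Next, $\theta f\in H^2(\R^2)$, so that
\[
\frac{f_\e-f}\e=\frac{(\theta f)(\,\cdot-\e e)-\theta f}\e\longrightarrow-e\cdot\nabla(\theta f)=-\dv(f\xi)\quad\text{in }H^1(\R^2)
\]
as $\e\to0$. In particular $\E(f_\e-f,0)=O(\e^2)$, and \eqref{quad} yields
\[
0\le\cF(f_\e,g)-\cF(f,g)\le-\e\left[\int\sqrt f\,w_f\cdot\xi\,dx+\int p_f\dv(f\xi)\,dx\right]+o(\e).
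\]
Both signs of $\e$ are allowed, so the bracket vanishes. For $g$ the argument is the same, with a factor $B$ in front of both terms of the bracket.
\end{proof}

\section{Convergence of the scheme}\label{S:4}

Fix $u_0\in\cK_2$. For $\tau\in(0,1)$, Lemma~\ref{L:min} provides a sequence $u_\tau^n=(f_\tau^n,g_\tau^n)$ as in Theorem~\ref{MT}, which is unique if $a\ge b$. Take any such sequence. Let $\bar u_\tau=(\bar f_\tau,\bar g_\tau)$ be given by
\[
\bar u_\tau(0):=u_0,\qquad\bar u_\tau(t):=u_\tau^n\quad\text{for }t\in((n-1)\tau,n\tau],\ n\ge1 .
\]
On $((n-1)\tau,n\tau]$, let $w_{f,\tau},w_{g,\tau}$ be the fields which Lemma~\ref{L:EL} attaches to the step from $u_\tau^{n-1}$ to $u_\tau^n$. Unlike $u_\tau$, the interpolant $\bar u_\tau$ takes values in $H^2$ at all positive times. Below, $C$ depends only on $u_0$ and the constants in \eqref{const}.

\begin{lemma}\label{L:est}
For $\tau\in(0,1)$, $s,t\ge0$, and $\zeta\in C_0^\infty(\R^2)$,
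\begin{gather}
\|\bar u_\tau(t)\|_{H^1}\le C,\qquad\int|x|^2(\bar f_\tau+\bar g_\tau)(t)\,dx\le C(1+t),\label{b1}\\
\|\bar u_\tau(t)-\bar u_\tau(s)\|_2\le C(|t-s|+\tau)^{1/6},\qquad\|\bar u_\tau(t)-u_\tau(t)\|_2\le C\tau^{1/6},\label{b2}\\
\E(\bar u_\tau(t))+\frac12\int_0^t\left(\|w_{f,\tau}\|_2^2+B\|w_{g,\tau}\|_2^2\right)ds\le\E(u_0),\label{b3}\\
\cH(\bar u_\tau(t))+\int_0^tD_H(\bar u_\tau)\,ds\le\cH(u_0)+C\tau,\label{b4}\\
\int_0^\infty\left(\|w_{f,\tau}\|_2^2+\|w_{g,\tau}\|_2^2\right)ds\le C,\qquad\int_0^t\|\bar u_\tau\|_{H^2}^2\,ds\le C(1+t),\label{b5}\\
\left|\int(\bar f_\tau(t)-f_0)\zeta\,dx+\int_0^t\!\!\int\sqrt{\bar f_\tau}\,w_{f,\tau}\cdot\nabla\zeta\,dx\,ds\right|\le C\sqrt\tau\,\|\zeta\|_{C^2}.\label{b6}
\end{gather}
The analogue of \eqref{b6} holds for $\bar g_\tau$.
\end{lemma}

\begin{proof}
Let $N:=\lceil t/\tau\rceil$, so that $\bar u_\tau(t)=u_\tau^N$ and $0\le N\tau-t<\tau$. Put
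\[
d_n^2:=W_2^2(f_\tau^n,f_\tau^{n-1})+B\,W_2^2(g_\tau^n,g_\tau^{n-1}).
\]
Using $u_\tau^{n-1}$ as a competitor in the $n$-th step and summing, we obtain
\[
\E(u_\tau^N)+\frac1{2\tau}\sum_{n=1}^Nd_n^2\le\E(u_0).
\]
With \eqref{EL1}, this gives \eqref{b3}. With \eqref{coer}, it gives the $H^1$-bound in \eqref{b1} and $\sum_{n\ge1}d_n^2\le C\tau$, and hence the first bound in \eqref{b5}. The triangle and Cauchy--Schwarz inequalities now show that
\[
W_2(f_\tau^n,f_\tau^m)+W_2(g_\tau^n,g_\tau^m)\le C(|n-m|\tau)^{1/2},\qquad n,m\ge0 .
\]
The case $m=0$ yields the moment bound in \eqref{b1}. By \eqref{N2} we also have $\|u_\tau^n-u_\tau^m\|_2\le C(|n-m|\tau)^{1/6}$, which implies \eqref{b2}.

Summing \eqref{ent1} over the first $N$ steps gives $\cH(u_\tau^N)+\int_0^{N\tau}D_H(\bar u_\tau)\,ds\le\cH(u_0)$. By \eqref{Pl} and \eqref{b1},
\[
D_H(\bar u_\tau)\ge\kappa\|\Delta\bar u_\tau\|_2^2-C .
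\]
Dropping the interval $(t,N\tau)$ thus costs at most $C\tau$, which proves \eqref{b4}. The second bound in \eqref{b5} follows, because $\cH(\bar u_\tau(t))\ge-C(1+t)$ by \eqref{b1} and Lemma~\ref{L:comp}$(a)$.

Finally, summing \eqref{EL2} gives \eqref{b6} with the time integral extended to $(0,N\tau)$ and with the bound $C\tau\|D^2\zeta\|_\infty$. Since $\bar f_\tau$ has mass one, the interval $(t,N\tau)$ contributes at most
\[
\|\nabla\zeta\|_\infty\int_t^{N\tau}\|w_{f,\tau}\|_2\,ds\le C\sqrt\tau\,\|\nabla\zeta\|_\infty .\qedhere
\]
\end{proof}

\begin{lemma}\label{L:conv}
There are $\tau_k\searrow0$, a map $u=(f,g):[0,\infty)\to\cK_2$, and vector fields $w_f,w_g$ such that, for every $t\ge0$,
\begin{align}
\bar u_{\tau_k}(t)&\to u(t)&&\text{in }L_1\cap L_2,\label{c1}\\
\bar u_{\tau_k}&\to u&&\text{in }L_2(0,t;H^1)\text{ and weakly in }L_2(0,t;H^2),\label{c2}\\
\Big(\sqrt{\bar f_{\tau_k}},\sqrt{\bar g_{\tau_k}}\Big)&\to\big(\sqrt f,\sqrt g\big)&&\text{in }L_2((0,t)\times\R^2),\label{c3}\\
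(w_{f,\tau_k},w_{g,\tau_k})&\rhp(w_f,w_g)&&\text{in }L_2((0,\infty)\times\R^2).\label{c4}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{b1}, \eqref{b5}, Lemma~\ref{L:comp}$(b)$, and a diagonal argument, we can choose $\tau_k\searrow0$ so that \eqref{c4} holds and $\bar u_{\tau_k}(s)$ converges in $L_2$ for every rational $s\ge0$. For any $t\ge0$ and any such $s$, \eqref{b2} gives
\[
\limsup_{k,l\to\infty}\|\bar u_{\tau_k}(t)-\bar u_{\tau_l}(t)\|_2\le C|t-s|^{1/6}.
\]
Hence $\bar u_{\tau_k}(t)$ is a Cauchy sequence in $L_2$. By Lemma~\ref{L:comp}$(c)$, its limit $u(t)$ lies in $\cK_2$ and \eqref{c1} holds.

By dominated convergence, $\bar u_{\tau_k}\to u$ in $L_2(0,t;L_2)$ and in $L_1(0,t;L_1)$. The former convergence, \eqref{b5}, and the inequality $\|\nabla h\|_2^2\le\|h\|_2\|\Delta h\|_2$ give \eqref{c2}. The latter gives \eqref{c3}, as $|\sqrt r-\sqrt{r'}|^2\le|r-r'|$ for $r,r'\ge0$.
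\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
The assertions on the minimizers are contained in Lemma~\ref{L:min}. Take $\tau_k$, $u$, $w_f$, and $w_g$ from Lemma~\ref{L:conv}. Then \eqref{T0} follows from \eqref{b2} and \eqref{c1}. Passing to the limit in \eqref{b1} and \eqref{b2} gives
\begin{equation}\label{reg}
\|u(t)\|_{H^1}\le C,\qquad\|u(t)-u(s)\|_2\le C|t-s|^{1/6},\qquad s,t\ge0 .
\end{equation}
Together with \eqref{c2} and $\bar u_\tau(0)=u_0$, this proves $(i)$ and $(ii)$.

We identify the equation for $f$; that for $g$ is treated in the same way. Let $\Xi\in C_0^\infty(\R\times\R^2;\R^2)$. Apply \eqref{EL3} to $\bar u_{\tau_k}(s)$ with $\xi=\Xi(s,\cdot)$ and integrate over $s\in(0,t)$. By \eqref{c2}, the pressure of $\bar u_{\tau_k}$ converges weakly to that of $u$, and $\dv(\bar f_{\tau_k}\Xi)\to\dv(f\Xi)$ strongly, both in $L_2((0,t)\times\R^2)$. Using \eqref{c3} and \eqref{c4} on the left-hand side, we obtain
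\begin{equation}\label{flux}
\begin{aligned}
\int_0^t\!\!\int\sqrt f\,w_f\cdot\Xi\,dx\,ds&=-\int_0^t\!\!\int p_f\dv(f\Xi)\,dx\,ds\\
&=\int_0^t\!\!\int\big[\Delta(Af+Bg)\dv(f\Xi)+f\nabla(af+bg)\cdot\Xi\big]\,dx\,ds .
\end{aligned}
\end{equation}
On the other hand, \eqref{b6}, \eqref{c1}, \eqref{c3}, and \eqref{c4} give
\[
\int(f(t)-f_0)\zeta\,dx+\int_0^t\!\!\int\sqrt f\,w_f\cdot\nabla\zeta\,dx\,ds=0 .
\]
Choosing $\Xi=\nabla\zeta$ on $[0,t]\times\R^2$ in \eqref{flux} proves $(iii)$. If instead $\Xi$ is supported in $(0,t)\times\R^2$, the last line of \eqref{flux} equals $\langle j_f,\Xi\rangle$. Thus $j_f=\sqrt f\,w_f$. By H\"older's inequality, $\|j_f\|_{4/3}\le\|f\|_2^{1/2}\|w_f\|_2$, so that $j_f\in L_2(0,\infty;L_{4/3})$ by \eqref{reg}.

It remains to take the lower limit in \eqref{b3} and \eqref{b4}. For \eqref{b3}, Lemma~\ref{L:E} and \eqref{c4} give the inequality in $(v)$. In \eqref{b4}, the entropy is lower semicontinuous by Lemma~\ref{L:comp}$(c)$. By \eqref{c2}, the first order terms in $\int_0^tD_H\,ds$ converge, and the second order terms, whose coefficients are positive, are lower semicontinuous. This proves $(iv)$.

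Finally, one may redefine $w_f$ and $w_g$ to be zero on $\{f=0\}$ and $\{g=0\}$, respectively. This preserves $(v)$, and the two fields are then determined by $j_f$ and $j_g$.
\end{proof}

\appendix
\section{Auxiliary results}\label{S:A}

The first lemma is the frequency splitting announced in the introduction.

\begin{lemma}\label{L:nash}
For $h\in H^1(\R^2)\cap L_1(\R^2)$ and $\rho>0$,
\begin{equation}\label{N1}
\|h\|_2^2\le\rho^2\|h\|_1^2+\rho^{-2}\|\nabla h\|_2^2 .
\end{equation}
For $h_1,h_2\in\cK$,
\begin{equation}\label{N2}
\|h_1-h_2\|_2^2\le W_2(h_1,h_2)^{2/3}\left(1+\|\nabla(h_1-h_2)\|_2^2\right).
\end{equation}
\end{lemma}

\begin{proof}
Splitting $\int|\hat h|^2\,d\omega$ at $|\omega|=\rho$ gives
\[
\|h\|_2^2\le\pi\rho^2\sup_{|\omega|\le\rho}|\hat h(\omega)|^2+\rho^{-2}\|\nabla h\|_2^2 .
\]
Since $2\pi|\hat h|\le\|h\|_1$, \eqref{N1} follows. Now let $h=h_1-h_2\ne0$ and $W:=W_2(h_1,h_2)$, and let $\gamma$ be an optimal plan from $h_1$ to $h_2$. Then
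\[
2\pi|\hat h(\omega)|=\left|\int\left(e^{-i\omega\cdot x}-e^{-i\omega\cdot y}\right)d\gamma(x,y)\right|\le|\omega|\,W .
\]
Hence $\|h\|_2^2\le\rho^4W^2+\rho^{-2}\|\nabla h\|_2^2$, and we take $\rho=W^{-1/3}$.
\end{proof}

The second lemma collects standard properties of $\cK$ and $H$.

\begin{lemma}\label{L:comp}
\leavevmode
\begin{itemize}
\item[$(a)$] If $h\in\cK$, then $h\ln h\in L_1(\R^2)$ and $H(h)\ge-2\pi-\int|x|h\,dx$.
\item[$(b)$] Every bounded sequence in $\cK$ has a subsequence which converges in $L_2$.
\item[$(c)$] If a bounded sequence $(h_n)$ in $\cK$ tends to $h$ in $L_2$, then $h\in\cK$, $h_n\to h$ in $L_1$ and weakly in $H^1$, and $H(h)\le\liminf H(h_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part $(a)$ follows from the inequalities $-r|x|-e^{-|x|}\le r\ln r\le r^2$ for $r\ge0$.

Let $(h_n)$ be bounded in $\cK$. By Rellich's theorem, a subsequence converges to some $h\ge0$ weakly in $H^1$, locally in $L_2$, and almost everywhere. By Fatou's lemma, $h$ has a finite second moment. Thus $\int_{|x|>R}(1+|x|)(h_n+h)\,dx\le C/R$ for $R\ge1$, and so
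\[
\int(1+|x|)\,|h_n-h|\,dx\to0
\]
along the subsequence. In particular $h\in\cK$. Applying \eqref{N1} to $h_n-h$, and letting first $n$ and then $\rho$ tend to infinity, we get $h_n\to h$ in $L_2$. This proves $(b)$. Since the first moments converge, Fatou's lemma for the nonnegative functions $h_n\ln h_n+|x|h_n+e^{-|x|}$ gives $H(h)\le\liminf H(h_n)$ along the subsequence. The argument applies to every subsequence of $(h_n)$, which proves $(c)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS08}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e,
\emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures},
2nd ed., Birkh\"auser, Basel, 2008.

\bibitem{BCLR13}
D.~Balagu\'e, J.~A. Carrillo, T.~Laurent, and G.~Raoul,
Dimensionality of local minimizers of the interaction energy,
\emph{Arch. Ration. Mech. Anal.} 209 (2013), 1055--1088.

\bibitem{CGT99}
E.~A. Carlen, E.~Gabetta, and G.~Toscani,
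Propagation of smoothness and the rate of exponential convergence to equilibrium for a spatially homogeneous Maxwellian gas,
\emph{Comm. Math. Phys.} 199 (1999), 521--546.

\bibitem{CEFF24}
J.~A. Carrillo, A.~Esposito, C.~Falc\'o, and A.~Fern\'andez-Jim\'enez,
Competing effects in fourth-order aggregation-diffusion equations,
\emph{Proc. Lond. Math. Soc.} 129 (2024), e12623.

\bibitem{DS08}
S.~Daneri and G.~Savar\'e,
Eulerian calculus for the displacement convexity in the Wasserstein distance,
\emph{SIAM J. Math. Anal.} 40 (2008), 1104--1122.

\bibitem{DJ26}
M.~Dus and A.~J\"ungel,
A review of compactness methods for cross-diffusion systems seen as Wasserstein gradient flows,
arXiv:2604.01819, 2026.

\bibitem{ELM11}
J.~Escher, Ph.~Lauren\c cot, and B.-V. Matioc,
Existence and stability of weak solutions for a degenerate parabolic system modelling two-phase flows in porous media,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 583--598.

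\bibitem{EMM12}
J.~Escher, A.-V. Matioc, and B.-V. Matioc,
Modelling and analysis of the Muskat problem for thin fluid layers,
\emph{J. Math. Fluid Mech.} 14 (2012), 267--277.

\bibitem{EM13}
J.~Escher and B.-V. Matioc,
Existence and stability of solutions for a strongly coupled system modelling thin fluid films,
\emph{NoDEA Nonlinear Differential Equations Appl.} 20 (2013), 539--555.

\bibitem{HHL26}
G.~Heinze, K.~Hopf, and M.~Liero,
Dissipative solutions for fibred Wasserstein gradient flows of Cahn--Hilliard-type energies,
arXiv:2610.23718, 2026.

\bibitem{JKO98}
R.~Jordan, D.~Kinderlehrer, and F.~Otto,
The variational formulation of the Fokker--Planck equation,
\emph{SIAM J. Math. Anal.} 29 (1998), 1--17.

\bibitem{LM13}
Ph.~Lauren\c cot and B.-V. Matioc,
A gradient flow approach to a thin film approximation of the Muskat problem,
\emph{Calc. Var. Partial Differential Equations} 47 (2013), 319--341.

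\bibitem{LM14}
Ph.~Lauren\c cot and B.-V. Matioc,
A thin film approximation of the Muskat problem with gravity and capillary forces,
\emph{J. Math. Soc. Japan} 66 (2014), 1043--1071; arXiv:1206.5600.

\bibitem{Ma12}
B.-V. Matioc,
Non-negative global weak solutions for a degenerate parabolic system modelling thin films driven by capillarity,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 142 (2012), 1071--1085.

\bibitem{MMS09}
D.~Matthes, R.~J. McCann, and G.~Savar\'e,
A family of nonlinear fourth order equations of gradient flow type,
\emph{Comm. Partial Differential Equations} 34 (2009), 1352--1397.

\bibitem{Na58}
J.~Nash,
Continuity of solutions of parabolic and elliptic equations,
\emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{RS03}
R.~Rossi and G.~Savar\'e,
Tightness, integral equicontinuity and compactness for evolution problems in Banach spaces,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 2 (2003), 395--431.

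\bibitem{Sa15}
F.~Santambrogio,
\emph{Optimal Transport for Applied Mathematicians},
Birkh\"auser, Cham, 2015.

\end{thebibliography}

\end{document}
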